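\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Prop}[The]{Proposition}
\newtheorem{Def}[The]{Definition}
\newtheorem{Ex}[The]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newenvironment{pf}[1][Proof]{\noindent{\it #1.}}{\hfill$\Box$\medskip}
\begin{document}

\begin{center}
{\Large\bf Stability of Strongly Gauduchon Spaces\\[1ex] under Modifications and Proper Maps}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1ex}

\noindent{\small{\bf Abstract.} Popovici proved that the existence of a strongly Gauduchon metric on a compact complex manifold is invariant under modifications. We remove both compactness and smoothness from this theorem: it holds for every proper modification of normal complex spaces. The analogous statement for balanced spaces is known to be false. We also show that the property descends along every proper holomorphic surjection onto a normal space, and that it lifts along generically finite maps and K\"ahler morphisms. For compact non-normal spaces we determine the exact obstruction to descent.}

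\section{Introduction}

Let $X$ be a complex manifold of dimension $n$. A Hermitian metric $\gamma$ on $X$ is called {\it strongly Gauduchon} ({\it sG}) if $\partial\gamma^{n-1}$ is $\bar\partial$-exact. The notion is due to Popovici [Pop09]. He observed that such a metric exists precisely when $X$ carries a real closed $(2n-2)$-form $\Omega$ with $\Omega^{n-1,n-1}>0$. For compact $X$ he showed that the only obstruction is a non-zero $d$-exact positive $(1,1)$-current, and he deduced the following counterpart of the theorem of Alessandrini and Bassanelli on balanced manifolds [AB95].

\begin{The}\label{pop} ([Pop10, Theorem 1.3]) If $\widetilde X\to X$ is a modification of compact complex manifolds, then $\widetilde X$ is sG if and only if $X$ is sG.
\end{The}

Meng and Xia [MX16] extended the notion to compact singular spaces, and we use their definition without compactness. Throughout, complex spaces are reduced, second countable and of pure positive dimension, and modifications are proper. Smooth forms and Hermitian metrics on such a space are locally restrictions from an ambient $\C^N$, two forms being identified if they agree on the regular locus [Kin71].

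\begin{Def}\label{def} An {\bf sG form} on an $n$-dimensional complex space $X$ is a smooth real closed $(2n-2)$-form that is locally the restriction of an ambient form with strictly positive $(n-1,n-1)$-component. The space $X$ is {\bf strongly Gauduchon} if it carries an sG form.
\end{Def}

Here ``strictly positive'' means interior to the cone of strongly positive forms, which is the most demanding of the usual conventions. When an sG form $\Omega$ is {\it given}, we only use that $\Omega^{n-1,n-1}\geq\kappa\,\omega^{n-1}$ on $X_{reg}$, for a Hermitian metric $\omega$ and a positive continuous function $\kappa$ on $X$. Our results therefore hold under any of these conventions.

Theorem \ref{pop} has been developed in several directions. Xiao [Xia13] described the effect of a modification of compact manifolds on the cone of sG classes. Alessandrini studied submersions [Ale14] and modifications [Ale15], with partial results for non-compact manifolds. Meng and Xia introduced the class $\mathscr{SG}$ of compact spaces with an sG resolution. They conjectured that it contains every compact sG space, and proved this under extra hypotheses. Recently Fu and Xia [FX26] proved the balanced version of this conjecture. They also showed that its converse is false: a normal surface constructed by Grauert has a projective resolution but is not a balanced space.

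Our main result is that for sG forms both directions hold, and that compactness is not needed. We say that $X$ is {\it smooth in codimension one} if $\dim X_{sing}\leq n-2$. Normal spaces have this property.

\begin{The}\label{main} Let $\mu:\widetilde X\to X$ be a modification of complex spaces, compact or not, that are smooth in codimension one. Then $\widetilde X$ is {\bf strongly Gauduchon} if and only if $X$ is {\bf strongly Gauduchon}.
\end{The}

We also prove that every resolution of every sG space is sG (Theorem \ref{up}), which contains the conjecture of Meng and Xia. For compact spaces this implication can also be obtained by adapting [FX26]. To our knowledge, descent to singular spaces is new even in the compact case, and the equivalence without compactness is new even for manifolds. It follows that a compact normal space is sG exactly when it belongs to $\mathscr{SG}$. For instance, Grauert's non-K\"ahler surface carries a closed $2$-form with strictly positive $(1,1)$-component.

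The map need not be bimeromorphic. Call a proper holomorphic map $f:X\to Y$ {\it K\"ahler} if $X$ carries a smooth real closed $(1,1)$-form $\alpha$ such that, over each compact subset of $Y$, we have $\alpha+Cf^{\star}\omega_Y\geq C^{-1}\omega_X$ on $X_{reg}$ for some $C>0$. Projective morphisms are examples.

\begin{The}\label{maps} Let $f:X\to Y$ be a proper surjective holomorphic map between irreducible complex spaces that are smooth in codimension one.

\noindent $(a)$ If $X$ is sG, then $Y$ is sG.

\noindent $(b)$ If $Y$ is sG and $f$ is generically finite or K\"ahler, then $X$ is sG.
\end{The}

Nothing is assumed about the singular fibres. For compact manifolds, $(a)$ already follows from the argument of [Pop10]. The fibration of a Hopf surface over $\PP^1$ shows that $(b)$ needs some hypothesis on $f$.

Smoothness in codimension one cannot be dropped from Theorem \ref{main} (Example \ref{ex}). In the compact case it can be replaced by finitely many linear conditions.

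\begin{The}\label{nonnormal} Let $X$ be a compact complex space of dimension $n\geq2$, with normalisation $\nu:X^{\nu}\to X$. For each $(n-1)$-dimensional component $D$ of $X_{sing}$, let $D_1,\dots,D_s$ be the $(n-1)$-dimensional components of $\nu^{-1}(D)$, and let $d_i$ be the degree of $D_i\to D$. Then $X$ is sG if and only if $X^{\nu}$ carries an sG form $\Omega$ such that, for every $D$,
\begin{equation}\label{match}
\frac1{d_1}\int_{D_1}\Omega=\dots=\frac1{d_s}\int_{D_s}\Omega .
\end{equation}
\end{The}

We do not obtain such a criterion for non-compact spaces with singularities in codimension one.

The proof in [Pop10] uses the global criterion by exact currents, which requires compactness. It also pulls currents back through their local potentials, which need not exist at singular points. We replace the first tool by a localised form of the Hahn--Banach argument of [Sul76], [HL83], [Pop09] and [Xia13]. We replace the second by strict transforms, whose mass we control through finite projections. The resulting error along the exceptional divisor is handled by a version for currents of the classical negativity lemma, whose usual form is also the key to [FX26].

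\section{Proof of Theorem \ref{main}}

Every curve is sG (take $\Omega=1$), so we assume $n\geq2$ and put $p=n-1$. The letter $\omega$ denotes a Hermitian metric on the space at hand, $\omega_0$ is the Euclidean metric, and $\|T\|_K$ is the mass of $T$ on $K$.

Say that a proper map is {\it projective on compact sets} if it is projective over every relatively compact open subset of its target. This property is stable under composition. We use two theorems of Hironaka.

\smallskip
\noindent (H1) {\it Resolution} (see [BM97], [Wlo09]). Every complex space $X$ has a modification $\mu:M\to X$, projective on compact sets, such that $M$ is smooth, $\mu$ is biholomorphic over $X_{reg}$, and $\mu^{-1}(X_{sing})$ is a simple normal crossing divisor.

\smallskip
\noindent (H2) {\it Flattening} ([Hir75], combined with (H1)). Let $f:X\to Y$ be a proper surjection of irreducible spaces. There is a modification $Y_1\to Y$, projective on compact sets and with $Y_1$ smooth, such that the main component $X_1$ of $X\times_YY_1$ has equidimensional fibres over $Y_1$. If $f$ is a modification, then $X_1\simeq Y_1$, so $Y_1\to Y$ factors through $X$.

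\subsection{A local criterion}

For a real $2p$-form $\Phi$ on $X$, write $\Phi\succeq0$ if $\Phi$ locally has an ambient representative whose $(p,p)$-component is strongly positive at the points of $X$. This does not depend on the embedding. A closed form $\Omega$ with $\Omega\succeq\kappa\omega^p$ for a positive function $\kappa$ is an sG form.

A {\it closed positive current} on an open set $V\subset X$ is a linear functional $T$ on the real test $2p$-forms on $V$ that is non-negative on forms $\Phi\succeq0$ and vanishes on differentials of test forms. In a local embedding it is an ordinary closed positive current of bidimension $(p,p)$ supported in $V$. By the Skoda--El Mir theorem and the support theorems [Dem97, III.2], for every nowhere dense analytic set $Z$ we have
\begin{equation}\label{supp}
{\bf 1}_ZT=\sum\lambda_i[Z_i],\qquad\lambda_i\geq0,
\end{equation}
where the $Z_i$ are the $p$-dimensional components of $Z$, and $T-{\bf 1}_ZT$ is closed.

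\begin{Lem}\label{glue} Let $(V_k)_{k\geq1}$ be a locally finite family of relatively compact open subsets of $X$. Let $\Phi_k$ be real $2p$-forms and $\kappa_k$ real functions, smooth and compactly supported in $V_k$. Suppose that $\sum\Phi_k$ is closed, that $\kappa:=\sum\kappa_k>0$ on $X$, and that
$$\la T,\Phi_k\ra\geq\la T,\kappa_k\omega^p\ra\quad\mbox{for every closed positive current $T$ on $V_k$.}$$
Then $\sum\Phi_k$ differs from an sG form by an exact form.
\end{Lem}

\begin{pf} Fix $k$. For a real test $2p$-form $\Phi$ on $V_k$, set
$$N(\Phi)=\inf\{t>0:\ \Phi+d\beta+t\omega^p\succeq0\ \mbox{for some test form $\beta$ on $V_k$}\}.$$
The functional $N$ is finite and sublinear. It vanishes on forms $\Phi\succeq0$ and on differentials of test forms. Put $\Phi^0=\Phi_k-\kappa_k\omega^p$. By the Hahn--Banach theorem there is a linear functional $\ell\leq N$ with $\ell(\Phi^0)=N(\Phi^0)$. Then $-\ell$ is a closed positive current on $V_k$, so the hypothesis gives $N(\Phi^0)=0$.

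Take $\delta_k=2^{-k-1}\min_{\overline{V_k}}\kappa$ and a test form $\beta_k$ such that $\Phi_k+d\beta_k\succeq(\kappa_k-\delta_k)\omega^p$ on $V_k$. Near a point $x$, only the indices with $x\in V_k$ contribute to $\sum(\Phi_k+d\beta_k)$. Hence this closed form is $\succeq\frac12\kappa\omega^p$.
\end{pf}

We shall often obtain functions of the shape $\kappa_k=c_k\rho_k-\varepsilon_k\sigma_k$. Here $c_k>0$, $(\rho_k)$ is a partition of unity, $\sigma_k$ is a fixed test function and $\varepsilon_k>0$ is at our disposal. Choosing $\varepsilon_k\sigma_k\leq2^{-k-1}\sum_lc_l\rho_l$ then ensures that $\sum\kappa_k>0$.

\subsection{Direct and inverse images}

\begin{Lem}\label{Lq} $(a)$ Let $g:M\to Y$ be a proper holomorphic map of manifolds that is generically submersive on each component of $M$. For every compact $L\subset Y$ there is $q>1$ such that $g_\star\Psi$ has $L^q$ coefficients on $L$ for every smooth form $\Psi$.

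\noindent $(b)$ Let $B'\Subset B$ be concentric balls in $\C^n$ and let $r<\infty$. Every closed positive current $R$ on $B$ is of the form $dd^c\varphi$ on $B'$, with $\varphi$ psh and $\|\varphi\|_{L^r(B')}\leq C\|R\|_B$.
\end{Lem}

\begin{pf} $(a)$ It suffices to treat the image of Lebesgue measure on a small closed polydisc $\Delta\subset M$. Adjoin some coordinates $w$ to $g$ so that $G=(g,w)$ is a map between equal dimensions with Jacobian $J\not\equiv0$. The number of preimages in $\Delta$ of a regular value of $G$ is bounded by a constant $A$ [BM88, Theorem 3.14]. The image measure under $G$ has density $h(y)=\sum_{x\in\Delta,\,G(x)=y}|J(x)|^{-2}$. Hence
$$\int h^q\leq A^{q-1}\int_\Delta|J|^{2-2q},$$
which is finite for $q$ close to $1$. Integrating in $w$ gives the claim.

$(b)$ This is classical. Let $\varphi_1$ be the Newton potential of the trace of $R$, cut off near $\partial B$. On an intermediate ball, $R-dd^c\varphi_1$ is closed and trace-free, so it has harmonic coefficients. On a slightly smaller ball it is therefore $dd^c$ of a smooth function bounded by $C\|R\|_B$. This gives the estimate for $r=1$. Finally, $L^1$-bounded families of psh functions are locally bounded in every $L^r$ [Hor94, Theorem 4.1.8].
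\end{pf}

\begin{Prop}\label{smooth} Let $f:M\to Y$ be a proper surjective holomorphic map of connected manifolds. If $M$ is sG, then $Y$ is sG.
\end{Prop}

\begin{pf} Let $\dim Y=n$ and $\dim M=n+e$, and let $\Omega$ be an sG form on $M$. The current $\Theta=f_\star\Omega$ is real and closed, of degree $2p$. By Lemma \ref{Lq}, both $\Theta$ and $\partial\Theta^{p,p}$ are locally in $L^q$, where $q>1$ depends on the compact set considered.

Cover $Y$ by a locally finite family of coordinate balls $V_k\Subset Y$. Choose a subordinate partition of unity $(\rho_k)$ and exponents $q_k>1$ valid on $V_k$. Over $V_k$ we have $\Omega^{p+e,p+e}\geq c\,f^\star\omega_Y^p\wedge\omega_M^e$ for some $c>0$, and the volumes of the smooth fibres are bounded below by Lelong's inequality. Therefore $\Theta^{p,p}\geq c_k\omega_Y^p$ on $V_k$ for some $c_k>0$.

We first smooth $\Theta$. Let $P$ be a properly supported parametrix of the Hodge Laplacian. The form $dP\Theta$ is smooth because its Laplacian is smooth. Thus $\Theta=\Theta_0+d\beta$, where $\Theta_0$ is smooth and $\beta=\operatorname{Re}d^\star P\Theta$ is in $W^{1,q_k}_{loc}(V_k)$ for every $k$. Put
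$$\Theta_l=d(\rho_l\beta)=d\rho_l\wedge\beta+\rho_l(\Theta-\Theta_0).$$
This current is closed and compactly supported in $V_l$. Both $\Theta_l$ and $\partial\Theta_l^{p,p}$ are in $L^{q_k}_{loc}(V_k)$ for every $k$. Its convolutions $\widehat\Theta_l$ in the coordinates of $V_l$ are closed, and $\widehat\Theta_l$ and $\partial\widehat\Theta_l^{p,p}$ converge to $\Theta_l$ and $\partial\Theta_l^{p,p}$ in these spaces.

A real closed current $\Xi$ of degree $2p$ satisfies $\partial\bar\partial\,\Xi^{p,p}=0$. So $dd^c(\rho_k\Xi^{p,p})$ involves only $\Xi^{p,p}$, $\partial\Xi^{p,p}$ and its conjugate. Each $V_l$ meets finitely many $V_k$. Given $\varepsilon_k>0$, we can therefore choose the convolutions so that the smooth closed form $\widehat\Theta=\Theta_0+\sum\widehat\Theta_l$ satisfies
$$\big\|dd^c\big(\rho_k(\widehat\Theta-\Theta)^{p,p}\big)\big\|_{L^{q_k}}\leq\varepsilon_k\quad\mbox{for all }k.$$

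Let $T$ be a closed positive current on $V_k$, and let $r$ be the exponent conjugate to $q_k$. By Lemma \ref{Lq}, $T=dd^c\varphi$ on a ball containing $\Supp\rho_k$, with $\|\varphi\|_{L^r}\leq\la T,\sigma_k\omega^p\ra$ for a test function $\sigma_k\geq0$ independent of $T$. Approximating $\varphi$ in $L^r$ by smooth psh functions gives
$$\int\varphi\,dd^c(\rho_k\Theta^{p,p})\geq c_k\la T,\rho_k\omega^p\ra.$$
By H\"older's inequality, $\la T,\rho_k\widehat\Theta\ra\geq\la T,(c_k\rho_k-\varepsilon_k\sigma_k)\omega^p\ra$. Lemma \ref{glue} now applies to $\Phi_k=\rho_k\widehat\Theta$.
\end{pf}

A {\it chart} of a complex space $X$ will mean a pair $(V,\pi)$ obtained as follows. Take a finite proper holomorphic map $\pi$ from an open subset of $X$ onto a ball of $\C^n$, and let $V=\pi^{-1}(B)$ for a smaller concentric ball $B$. Every point has arbitrarily small charts.

In the rest of this section, $f:M\to X$ is a proper holomorphic map from an $n$-dimensional manifold, of generic rank $n$ on each component. An irreducible hypersurface is {\it contracted} if its image has dimension at most $n-2$. A closed positive current {\it has no contracted part} if it charges no such hypersurface.

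Given a chart, we write $W=f^{-1}(V)$ and $g=\pi\circ f:W\to B$. The contracted hypersurfaces of $W$ are components of the critical locus of $g$. There are finitely many of them, because $W$ is semianalytic and relatively compact.

As in [Meo96] and [Pop10], a closed positive current $R=dd^c\varphi$ on $B$ has an inverse image $g^\star R=dd^c(\varphi\circ g)$. For a test form $\Psi$ we have $\la g^\star R,\Psi\ra=\int\varphi\,g_\star dd^c\Psi$. So Lemma \ref{Lq} shows that for every compact $K\subset W$ there are a compact $L\subset B$ and a constant $C$ such that
\begin{equation}\label{pull}
\|g^\star R\|_K\leq C\|R\|_L .
\end{equation}

\begin{Lem}\label{mass} $(a)$ For every compact $K\subset W$ there are a compact $L\subset B$ and a constant $C$ such that every closed positive current $T$ on $W$ with no contracted part satisfies
$$\|T\|_K\leq C\int_{g^{-1}(L)}T\wedge g^\star\omega_0^p .$$
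$(b)$ Suppose that $f$ is a modification and that $U\subset X$ is open. Every closed positive current $T$ on $U$ equals $f_\star T'$ for a closed positive current $T'$ on $f^{-1}(U)$ with no contracted part.
\end{Lem}

\begin{pf} $(a)$ By (\ref{pull}) it suffices to prove that $T\leq g^\star g_\star T$. Let $A$ be the set of critical values of $g$, and let $Z=g^{-1}(A)$. Outside $Z$ the map $g$ is a finite covering, so the inequality holds there. In (\ref{supp}), a component $Z_i$ with $\lambda_i>0$ is not contracted. Hence $g_\star T\geq\lambda_i[g(Z_i)]$, and so $g^\star g_\star T\geq\lambda_i[Z_i]$. This proves the inequality on $Z$.

$(b)$ Let $S\subset U$ be a nowhere dense analytic set containing $U_{sing}$, outside which $f$ is biholomorphic. Let $T^\circ$ be the current induced by $T$ on $f^{-1}(U\setminus S)$. We claim that $T^\circ$ has locally finite mass near $f^{-1}(S)$.

Work over a chart contained in $U$, and enlarge $A$ so that it contains $\pi(S)$. Outside $Z=g^{-1}(A)$ we have $T^\circ\leq g^\star\pi_\star T$. On $Z\setminus f^{-1}(S)$, the current $T^\circ$ is a combination of the components of $Z$, which form a locally finite family in $W$. This proves the claim.

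By the Skoda--El Mir theorem, the extension of $T^\circ$ by zero is closed. Its direct image is $T-{\bf 1}_ST$. Write ${\bf 1}_ST=\sum\lambda_i[S_i]$, and choose a component $S_i'$ of $f^{-1}(S)$ mapping onto $S_i$, with degree $m_i$. Adding $\sum(\lambda_i/m_i)[S_i']$ to the extension of $T^\circ$ gives $T'$.
\end{pf}

\subsection{Contracted hypersurfaces}

For compact manifolds the next lemma is a well-known consequence of [Dem92] (see also [Bou04]). We need it on open manifolds, so we include a proof based on Demailly's patching technique. We write $\nu(T,x)$ for the Lelong number.

\begin{Lem}\label{curve} Let $T$ be a closed positive current on a manifold, and let $C$ be a compact irreducible curve. If $\nu(T,x)=0$ for almost all $x\in C$, then $\{T\}\cdot C\geq0$.
\end{Lem}

\begin{pf} Cover $C$ by finitely many coordinate balls $U_a$, with $T=dd^c\varphi_a$ near $\overline{U_a}$. Choose test functions $\chi_a\geq0$ on $U_a$ with $\sum\chi_a=1$ near $C$. The functions $h_a=\sum_b\chi_b(\varphi_a-\varphi_b)$ are smooth, and $\varphi_a-h_a$ does not depend on $a$ near $C$. So the forms $dd^ch_a$ define a smooth representative $\alpha$ of $\{T\}$ near $C$.

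Let $\varphi_{a,r}(x)$ be the supremum of $\varphi_a$ on the ball of centre $x$ and radius $r$ in the coordinates of $U_a$. This is a continuous psh function. Put $\psi_{a,r}=\varphi_{a,r}-h_a$. Balls in different coordinates are comparable, so there is $A>1$ such that, on $C\cap\Supp\chi_a\cap\Supp\chi_b$,
$$|\psi_{a,r}-\psi_{b,r}|\leq\varphi_{a,Ar}-\varphi_{a,r/A}+O(r).$$
By convexity in $\log r$, the difference $\varphi_{a,Ar}(x)-\varphi_{a,r/A}(x)$ decreases to a multiple of $\nu(T,x)$ as $r\downarrow0$. Hence $\psi_{a,r}-\psi_{b,r}\to0$ boundedly and almost everywhere on this set. Since $\sum dd^c\chi_a=0$ near $C$, integration by parts on the normalisation of $C$ gives
$$0\leq\sum_a\int_C\chi_a\,dd^c\varphi_{a,r}=\int_C\alpha+\sum_{a,b}\int_C\chi_b\,(\psi_{a,r}-\psi_{b,r})\,dd^c\chi_a .$$
The last sum tends to $0$.
\end{pf}

\begin{Lem}\label{neg} Suppose that $f$ is projective over the chart $V$, and let $E_1,\dots,E_s$ be the contracted hypersurfaces of $W$. There are real closed $2p$-forms $\theta_1,\dots,\theta_s$, compactly supported in $W$, such that
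$$\int_{E_i}\theta_j=-\delta_{ij}\qquad\mbox{and}\qquad\la T,\theta_j\ra\geq0$$
for every closed positive current $T$ on $W$ with no contracted part.
\end{Lem}

\begin{pf} The fibres of $f|_{E_j}$ are projective and have positive dimension at each point. So $E_j$ is covered by irreducible compact curves that $f$ maps to points. The group $H_2(W,\Z)$ is countable. Hence there is a class $\gamma_j$ such that the union of those curves that have class $\gamma_j$ lies in no countable union of proper analytic subsets of $E_j$.

Suppose that $T$ does not charge $E_j$. By Siu's theorems [Dem97, III.8], the set $E_j\cap\{\nu(T,\cdot)>0\}$ is a countable union of proper analytic subsets of $E_j$. So one of our curves of class $\gamma_j$ is not contained in this set, and it then meets the set in countably many points. Lemma \ref{curve} gives
\begin{equation}\label{mov}
\{T\}\cdot\gamma_j\geq0\quad\mbox{whenever $T$ does not charge $E_j$.}
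\end{equation}
In particular, the matrix $Q_{ji}=-E_i\cdot\gamma_j$ has non-positive off-diagonal entries.

Let $H$ be an $f$-ample line bundle on $W$. For each component of $W$, the direct image of $H^{-1}$ under $g$ is a non-zero coherent sheaf on $B$. By Cartan's Theorem A, $H^{-1}$ is therefore the bundle of an effective divisor $\sum a_iE_i+F$, where $F$ contains no $E_i$. By (\ref{mov}),
$$(Qa)_j=H\cdot\gamma_j+F\cdot\gamma_j>0\quad\mbox{for all }j.$$
This forces $a_j>0$ for all $j$.

We claim that $Qx\geq0$ implies $x\geq0$. Otherwise there is $t>0$ such that $y=x+ta\geq0$ and $y_j=0$ for some $j$. Then $(Qy)_j\leq0$ by the sign of the off-diagonal entries, whereas $(Qy)_j\geq t(Qa)_j>0$. This proves the claim, so $Q$ is invertible and $Q^{-1}$ has non-negative entries.

Let $\theta_j$ be a compactly supported Poincar\'e dual of $\sum_l(Q^{-1})_{jl}\gamma_l$. The first required property holds by construction, and the second follows from (\ref{mov}).
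\end{pf}

\subsection{From a space to its resolutions}

The next statement allows degenerate forms, which will be needed in Section 3.

\begin{Prop}\label{lift} Suppose that $f:M\to X$ is projective on compact sets. Let $\Omega$ be a real closed $2p$-form on $X$. Assume that every point has arbitrarily small charts $(V,\pi)$ such that, for some $c>0$,
\begin{equation}\label{weak}
\Omega^{p,p}\geq c\,\pi^\star\omega_0^p\quad\mbox{on }V_{reg}.
\end{equation}
Then $M$ is sG. In particular this holds if $\Omega$ is an sG form.
\end{Prop}

\begin{pf} Cover $X$ by a locally finite family of such charts $(V_k,\pi_k)$. Choose test functions $\sigma_k\geq0$ on $W_k=f^{-1}(V_k)$ with $\sum\sigma_k>0$. Let $\theta_k$ be the sum of the forms that Lemma \ref{neg} provides on $W_k$. Put $K_k=\Supp\sigma_k\cup\Supp\theta_k$, and let $L_k$ be given by Lemma \ref{mass}$(a)$. Now choose a partition of unity $(\rho_k)$ subordinate to $(V_k)$, with $\rho_k>0$ on $\pi_k^{-1}(L_k)$.

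Write a closed positive current on $W_k$ as $T=T'+\sum\lambda_j[E_j]$, where the $E_j$ are contracted and $T'$ has no contracted part. By continuity, the pull-back of (\ref{weak}) holds on all of $W_k$. So Lemma \ref{mass}$(a)$ gives
$$\|T'\|_{K_k}\leq C\la T,f^\star(\rho_k\Omega)\ra .$$
Moreover $\sum\lambda_j=\la T',\theta_k\ra-\la T,\theta_k\ra$. Hence, with positive constants independent of $T$,
$$\la T,\sigma_k\omega_M^p\ra\leq C'\|T'\|_{K_k}+b_k\sum\lambda_j\leq a_k\la T,f^\star(\rho_k\Omega)\ra-b_k\la T,\theta_k\ra .$$
Apply Lemma \ref{glue} on $M$ with $\Phi_k=f^\star(\rho_k\Omega)-(b_k/a_k)\theta_k$ and $\kappa_k=\sigma_k/a_k$.
\end{pf}

\begin{The}\label{up} If $X$ is any {\bf strongly Gauduchon} space and $M\to X$ is a modification with $M$ smooth, then $M$ is {\bf strongly Gauduchon}.
\end{The}

\begin{pf} By restricting to components, we may assume that $X$ is irreducible. By (H2) there is a modification $M_1\to M$, with $M_1$ smooth, such that $M_1\to X$ is projective on compact sets. Then $M_1$ is sG by Proposition \ref{lift}, and $M$ is sG by Proposition \ref{smooth}.
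\end{pf}

\subsection{From a resolution to the space}

For the converse we need to make forms vanish near the exceptional divisor.

\begin{Lem}\label{snc} Let $E$ be a simple normal crossing divisor in an $n$-dimensional manifold. Let $\mathcal I$ be the differential ideal of smooth real forms whose pull-back to $E_{reg}$ is zero, and let $\Phi$ be a real $2p$-form.

\noindent $(a)$ If $\Phi$ has compact support and integral zero on each component of $E$, then $\Phi-d\gamma\in\mathcal I$ for some compactly supported $\gamma$.

\noindent $(b)$ If $\Phi\in\mathcal I$ is closed near $E$, then $\Phi-d\beta$ vanishes near $E$ for some $\beta\in\mathcal I$.

\noindent $(c)$ Suppose that $\Phi\in\mathcal I$ is supported in the interior of a compact set $K$, and let $\varepsilon>0$. Then $E$ has an open neighbourhood $N$ such that $|\la T,v\Phi\ra|\leq\varepsilon\|T\|_K$ for all closed positive currents $T$ and all smooth functions $0\leq v\leq1$ with $K\cap\Supp v\subset N$.
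\end{Lem}

\begin{pf} $(a)$ On each component $E_j$ we have $\Phi|_{E_j}=d\gamma_j$, with $\gamma_j$ compactly supported. In normal crossing coordinates, extend $\gamma_j$ independently of the coordinate defining $E_j$, and patch these extensions with cut-off functions. The result pulls back to zero on every other component $E_i$. Indeed, $\gamma_j$ has degree $2n-3$, while $E_i\cap E_j$ has real dimension $2n-4$. Let $\gamma$ be the sum of the extensions.

$(b)$ In normal crossing coordinates centred at a point of $E$, the radial homotopy operator preserves $\mathcal I$. Also, a constant belonging to $\mathcal I$ is zero. So the germs of $\mathcal I$ at the points of $E$ form an exact complex of fine sheaves on $E$, and its complex of global sections is exact. This gives a primitive of $\Phi$ in $\mathcal I$ on a neighbourhood of $E$. Multiply it by a cut-off function.

$(c)$ Otherwise there are $T_i$ and $v_i$ with $\|T_i\|_K=1$ and $|\la T_i,v_i\Phi\ra|>\varepsilon$, such that $K\cap\Supp v_i$ lies within distance $1/i$ of $E$. After extraction, $T_i\to T$ and $v_iT_i\to R$ weakly in the interior of $K$. The current $R$ is supported in $E$, and $0\leq R\leq{\bf 1}_ET$. By (\ref{supp}), the coefficient matrix of ${\bf 1}_ET$ has rank at most one. Hence $R=h[E]$ for a locally bounded Borel function $h$. This gives $\la R,\Phi\ra=0$, a contradiction.
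\end{pf}

\begin{The}\label{down} Let $X$ be smooth in codimension one. If some modification $M\to X$ is a {\bf strongly Gauduchon} manifold, then $X$ is {\bf strongly Gauduchon}.
\end{The}

\begin{pf} Any two resolutions are dominated by a third. By Theorem \ref{up} and Proposition \ref{smooth}, we may therefore assume that $\mu:M\to X$ is as in (H1). Put $E=\mu^{-1}(X_{sing})$, and let $\Omega$ be an sG form on $M$.

Choose a locally finite cover of $X$ by charts $V_k$ and a subordinate partition of unity $(\rho_k)$. We also regard the $\rho_k$ as functions on $M$. Since $\dim X_{sing}\leq n-2$, the contracted hypersurfaces of $W_k=\mu^{-1}(V_k)$ are exactly the components $E_{kj}$ of $E\cap W_k$. For a closed positive current $T$ on $V_k$, let $T'$ be a lift given by Lemma \ref{mass}$(b)$.

\smallskip
{\it Step 1: removing the periods.} With the forms $\theta_{kj}$ of Lemma \ref{neg}, set
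$$\Phi_k=\rho_k\Omega+\sum_j\Big(\int_{E_{kj}}\rho_k\Omega\Big)\theta_{kj}.$$
The sum $\sum\Phi_k$ is closed, and $\Phi_k$ has integral zero on each $E_{kj}$. The coefficients of the $\theta_{kj}$ are non-negative, and $\Omega^{p,p}\geq c_k\mu^\star\omega^p$ on $W_k$ for some $c_k>0$. Hence
\begin{equation}\label{low}
\la T',\Phi_k\ra\geq\la T',\rho_k\Omega\ra\geq c_k\la T,\rho_k\omega^p\ra .
\end{equation}

{\it Step 2: making the sum vanish near $E$.} Lemma \ref{snc}$(a)$ gives test forms $\gamma_k$ on $W_k$ with $\Phi_k-d\gamma_k\in\mathcal I$. Lemma \ref{snc}$(b)$ then gives $\beta\in\mathcal I$ such that $\sum(\Phi_k-d\gamma_k)-d\beta$ vanishes on an open neighbourhood $N_0$ of $E$. Put
$$\Psi_k=\Phi_k-d\gamma_k-d(\rho_k\beta).$$
Each $\Psi_k$ belongs to $\mathcal I$, has compact support in $W_k$, and satisfies $\la T',\Psi_k\ra=\la T',\Phi_k\ra$. The sum $\sum\Psi_k$ is closed and vanishes on $N_0$.

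\smallskip
{\it Step 3: cutting off each term.} Let $K_k\subset W_k$ be a compact neighbourhood of $\Supp\Psi_k$. By Lemma \ref{mass}$(a)$ and $\mu_\star T'=T$, there is a test function $\sigma_k\geq0$ on $V_k$, independent of $T$, such that
$$\|T'\|_{K_k}\leq\la T,\sigma_k\omega^p\ra .$$
Choose $\varepsilon_k>0$ with $\sum(c_k\rho_k-\varepsilon_k\sigma_k)>0$. Let $N_k$ be given by Lemma \ref{snc}$(c)$ for $\Psi_k$, $K_k$ and $\varepsilon_k$. By local finiteness, $N_0\setminus\bigcup_k(K_k\setminus N_k)$ is an open neighbourhood of $E$. Take a smooth function $0\leq v\leq1$ supported in it and equal to $1$ near $E$.

The forms $(1-v)\Psi_k$ vanish near $E$, so they descend to smooth forms $\widehat\Phi_k$ on $X$ with compact support in $V_k$. Their sum is closed, because $v\sum\Psi_k=0$. Finally, (\ref{low}) gives
$$\la T,\widehat\Phi_k\ra=\la T',\Psi_k\ra-\la T',v\Psi_k\ra\geq\la T,(c_k\rho_k-\varepsilon_k\sigma_k)\omega^p\ra .$$
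By Lemma \ref{glue}, $X$ is sG.
\end{pf}

\begin{pf}[Proof of Theorem \ref{main}] A resolution $M$ of $\widetilde X$ is also a resolution of $X$. By Theorems \ref{up} and \ref{down}, each of $\widetilde X$ and $X$ is sG if and only if $M$ is sG.
\end{pf}

\section{Proof of Theorem \ref{maps}}

$(a)$ Let $Y_1\to Y$ be a resolution, and let $M$ be a resolution of the main component of $X\times_YY_1$. Then $M\to X$ is a modification, and $M\to Y_1$ is proper and surjective. Theorem \ref{up}, Proposition \ref{smooth} and Theorem \ref{down} show in turn that $M$, $Y_1$ and $Y$ are sG.

\medskip
\noindent $(b)$ Put $n=\dim X$, $m=\dim Y$ and $e=n-m$. Let $f_1:X_1\to Y_1$ be given by (H2), so that all its fibres have dimension $e$. By Theorem \ref{up}, $Y_1$ carries an sG form $\Omega_1$.

If $e=0$, set $\Omega=f_1^\star\Omega_1$. If $e>0$, pull the form $\alpha$ back to $X_1\subset X\times Y_1$. For a smooth function $u$ on $Y_1$ that grows fast enough, the form $\widetilde\alpha=\alpha+f_1^\star(u\,\omega_{Y_1})$ dominates a Hermitian metric of $X_1$ on the regular locus. Set
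$$\Omega=f_1^\star\Omega_1\wedge\widetilde\alpha^{\,e}.$$
This form is closed, because $\Omega_1\wedge d(u\,\omega_{Y_1})$ has degree $2m+1$ on $Y_1$. In both cases, over each compact subset of $Y_1$ there is $c>0$ such that, on the regular locus of $X_1$,
\begin{equation}\label{rel}
\Omega^{n-1,n-1}\geq c\,f_1^\star\omega_{Y_1}^{m-1}\wedge\omega_{X_1}^e .
\end{equation}

Let $x\in X_1$, and let $y$ be coordinates centred at $f_1(x)$. The fibre through $x$ has dimension $e$. So there are holomorphic functions $w_1,\dots,w_e$ near $x$ such that $x$ is an isolated zero of $\pi=(y\circ f_1,w)$. The map $\pi$ defines arbitrarily small charts at $x$. In the expansion of $\pi^\star\omega_0^{n-1}$, every non-zero term contains at least $m-1$ factors coming from $Y_1$. Hence $\pi^\star\omega_0^{n-1}\leq Cf_1^\star\omega_{Y_1}^{m-1}\wedge\omega_{X_1}^e$, and (\ref{rel}) implies (\ref{weak}).

By Proposition \ref{lift}, a resolution of $X_1$ as in (H1) is sG. It is also a resolution of $X$, so $X$ is sG by Theorem \ref{down}. \hfill$\Box$

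\section{Proof of Theorem \ref{nonnormal}}

Let $\mu:M\to X$ be as in (H1), and put $E=\mu^{-1}(X_{sing})$. Factor $\mu=\nu\circ\lambda$ with $\lambda:M\to X^\nu$. Since $\nu$ is finite, $\mu$ and $\lambda$ contract the same hypersurfaces. We shall apply Lemma \ref{glue} with a single open set, namely the whole compact space.

Suppose first that $\Omega_X$ is an sG form on $X$. Then $\nu^\star\Omega_X$ satisfies (\ref{match}), with common value $\int_D\Omega_X$. Let $T$ be a closed positive current on $X^\nu$, and write $T=\lambda_\star T'$ as in Lemma \ref{mass}$(b)$. Applying Lemma \ref{mass}$(a)$ to $\mu$ over finitely many charts of $X$, we obtain
$$\la T,\omega_{X^\nu}^p\ra\leq C\|T'\|_M\leq C'\la T',\mu^\star\omega_X^p\ra\leq C''\la T,\nu^\star\Omega_X\ra .$$
By Lemma \ref{glue}, $\nu^\star\Omega_X$ differs from an sG form by an exact form. This sG form still satisfies (\ref{match}), by Stokes' theorem.

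Conversely, let $\Omega$ be an sG form on $X^\nu$ satisfying (\ref{match}), with common values $a_D$. Near a point of $D$ at which $X_{sing}$ is smooth, choose ambient coordinates $(z,w)$ with $X_{sing}=\{w=0\}$. Consider the form $h(z)\chi(w)\,dV(z)$, where $h$ and $\chi$ are test functions, $\chi=1$ near $0$, and $\int h\,dV=a_D$. Summing these forms over all $D$ gives a smooth $2p$-form $\tau$ on $X$. It is closed near $X_{sing}$ and satisfies $\int_D\tau=a_D$ for every $D$.

The form $\lambda^\star\Omega-\mu^\star\tau$ is closed near $E$. Its integral over each component of $E$ is zero. For contracted components this holds by dimension, and for the others it is condition (\ref{match}). By Lemma \ref{snc}$(a)$ and $(b)$, there is a form $\beta$ on $M$ such that $\lambda^\star\Omega-d\beta=\mu^\star\tau$ near $E$. Hence $\lambda^\star\Omega-d\beta=\mu^\star\Omega_X$ for a smooth closed form $\Omega_X$ on $X$.

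Let $T$ be a closed positive current on $X$, and write $T=\mu_\star T'$ as in Lemma \ref{mass}$(b)$. Then
$$\la T,\Omega_X\ra=\la T',\lambda^\star\Omega\ra\geq c\la T',\mu^\star\omega_X^p\ra=c\la T,\omega_X^p\ra ,$$
with $c>0$ independent of $T$. By Lemma \ref{glue}, $X$ is sG. \hfill$\Box$

\begin{Ex}\label{ex} {\rm Let $\Sigma$ be the blow-up of $\PP^2$ at a point. Its ruling has disjoint sections $C_0$ and $C_\infty$ with $C_\infty\sim C_0+F$, where $F$ is a fibre. Identifying $C_0$ with $C_\infty$ by an isomorphism produces a normal crossing surface $X$ with normalisation $\Sigma$. This is the classical degeneration of Hopf surfaces. Condition (\ref{match}) would force $\int_F\Omega=0$, so $X$ is not sG, although $\Sigma$ is projective. The same argument applies to $X\times\PP^{n-2}$. Thus, in every dimension $n\geq2$, Theorem \ref{main} fails if singularities in codimension one are allowed.}
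\end{Ex}

\vspace{3ex}

\noindent{\bf References.}

\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{1ex}

[AB95] L. Alessandrini, G. Bassanelli --- {\it Modifications of Compact Balanced Manifolds} --- C. R. Acad. Sci. Paris {\bf 320} (1995), 1517--1522.

[Ale14] L. Alessandrini --- {\it Holomorphic Submersions onto K\"ahler or Balanced Manifolds} --- arXiv:1410.2396.

[Ale15] L. Alessandrini --- {\it Proper Modifications of Generalized $p$-K\"ahler Manifolds} --- arXiv:1503.08603.

[BM88] E. Bierstone, P. Milman --- {\it Semianalytic and Subanalytic Sets} --- Publ. Math. IH\'ES {\bf 67} (1988), 5--42.

[BM97] E. Bierstone, P. Milman --- {\it Canonical Desingularization in Characteristic Zero by Blowing up the Maximum Strata of a Local Invariant} --- Invent. Math. {\bf 128} (1997), 207--302.

[Bou04] S. Boucksom --- {\it Divisorial Zariski Decompositions on Compact Complex Manifolds} --- Ann. Sci. \'Ecole Norm. Sup. {\bf 37} (2004), 45--76.

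[Dem92] J.-P. Demailly --- {\it Regularization of Closed Positive Currents and Intersection Theory} --- J. Alg. Geom. {\bf 1} (1992), 361--409.

[Dem97] J.-P. Demailly --- {\it Complex Analytic and Differential Geometry} --- online book, Institut Fourier.

[FX26] J. Fu, W. Xia --- {\it Resolutions of Compact Balanced Spaces} --- arXiv:2610.21728.

[HL83] R. Harvey, H. B. Lawson --- {\it An Intrinsic Characterization of K\"ahler Manifolds} --- Invent. Math. {\bf 74} (1983), 169--198.

[Hir75] H. Hironaka --- {\it Flattening Theorem in Complex-Analytic Geometry} --- Amer. J. Math. {\bf 97} (1975), 503--547.

[Hor94] L. H\"ormander --- {\it Notions of Convexity} --- Birkh\"auser, Boston, 1994.

[Kin71] J. R. King --- {\it The Currents Defined by Analytic Varieties} --- Acta Math. {\bf 127} (1971), 185--220.

[Meo96] M. Meo --- {\it Image inverse d'un courant positif ferm\'e par une application analytique surjective} --- C. R. Acad. Sci. Paris {\bf 322} (1996), 1141--1144.

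[MX16] L. Meng, W. Xia --- {\it Strongly Gauduchon Spaces} --- arXiv:1610.07155.

[Pop09] D. Popovici --- {\it Limits of Projective Manifolds under Holomorphic Deformations} --- arXiv:0910.2032.

[Pop10] D. Popovici --- {\it Stability of Strongly Gauduchon Manifolds under Modifications} --- arXiv:1009.5408.

[Sul76] D. Sullivan --- {\it Cycles for the Dynamical Study of Foliated Manifolds and Complex Manifolds} --- Invent. Math. {\bf 36} (1976), 225--255.

[Wlo09] J. W\l odarczyk --- {\it Resolution of Singularities of Analytic Spaces} --- Proceedings of the G\"okova Geometry-Topology Conference 2008 (2009), 31--63.

[Xia13] J. Xiao --- {\it On Strongly Gauduchon Metrics of Compact Complex Manifolds} --- arXiv:1306.0833.

\endgroup

\end{document}
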